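\documentclass[12pt,fleqn]{article}

\usepackage{a4}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remarknote}{Remark}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\trl}{\mathsf{trl}}
\newcommand{\preserves}{\mathrel{\triangleright}}
\newcommand{\wXi}{\Xi^{\mathrm{w}}}
\newcommand{\ostar}{\mathord{\circledast}}
\let\rho=\varrho

\title{A short proof that higher-dimensional generalized quasiorders
  satisfy $\Xi_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} {\small Whether an operation preserves a quasiorder
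can be read off from its unary translations. Moorhead and P\"oschel
proved that $d$-ary translations play the same role for their
$d$-dimensional (weak) generalized quasiorders. We give a one-page
proof of this theorem, directly from the definitions. It consists of a
lemma on renaming a variable and a single induction, on the number of
times that two arguments of the operation depend on a common variable.
Simple and compound arities are treated together, and only one
auxiliary variable is needed.}

\section*{Introduction}

An operation $f$ preserves an equivalence relation $\rho$ exactly when
all unary functions that arise from $f$ by fixing arguments do so. This
observation goes back to Mal'cev~\cite{Mal}, and its proof, which works
for every quasiorder, takes one line: change the arguments of $f$ one
after the other and use transitivity. Leaving up to $d$ arguments free
gives the set $\trl_d(f)$ of \emph{$d$-translations} of $f$, and $\rho$
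is said to have the property $\Xi_d$ if
\[
  f\preserves\rho \iff \trl_d(f)\preserves\rho
  \qquad\text{for all operations $f$.}
\]

Mal'cev's observation was first extended in two separate directions.
Jakub\'ikov\'a-Studenovsk\'a, P\"oschel and Radeleczki~\cite{JPR}
established $\Xi_1$ for \emph{generalized quasiorders}, the reflexive
relations which contain the diagonal of a square matrix as soon as they
contain its rows and columns. Moorhead~\cite{Moo} showed that $d$-ary
polynomials suffice for the \emph{$d$-dimensional equivalence
relations} of commutator theory. Recently Moorhead and
P\"oschel~\cite{MP} introduced \emph{$d$-dimensional (weak) generalized
quasiorders}, which include both classes. Their main theorem
\cite[Theorem~6.9]{MP} says that $d$-dimensional generalized
quasiorders satisfy $\Xi_d$, and that the weak ones satisfy a variant
$\wXi_d$ in which the constants come from the image of the relation.

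The proof in~\cite{MP}, the only earlier one known to us, has two
stages. To show that $f(g_0,\dots,g_{n-1})\in\rho$ for a relation
$\rho\subseteq A^{B^d}$ of simple arity, each $g_i\in\rho$ is given its
own copy of the $d$ variables, as in~\cite{JPR}. The resulting function
of $dn$ variables is then contracted to its diagonal. This requires a
normal form for translations and a tower of relations above $\rho$,
each of which has to be proved transitive
\cite[Lemmas~4.6, 5.7, 5.8, 5.14]{MP}. In the second stage the result
is carried over to compound arities by currying
\cite[Lemmas~6.2, 6.5, 6.6, 6.8]{MP} and by a further induction over
the factors of the arity. One may ask:
\begin{itemize}
\item[] \emph{Is there a proof which, like Mal'cev's, changes only one
    argument at a time?}
\end{itemize}

There is. Say that a \emph{conflict} occurs whenever two of the $g_i$
depend on the same variable. If there is no conflict, then at most $d$
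of the $g_i$ are nonconstant, and the assumption on $\trl_d(f)$
applies. Otherwise we rename the shared variable in one of the two
functions. This removes a conflict, and fixing a variable at a constant
never creates one. So induction, followed by one application of
transitivity, finishes the proof. The normal form, the tower, the
currying and the induction over the factors all become unnecessary.

The theorem and all notions in its statement are due to Moorhead and
P\"oschel. The idea of separating variables and identifying them again
is taken from \cite{JPR,MP}, and the count of nonconstant arguments
appears in \cite{Moo,MP}. Our contribution is the induction on
conflicts.

The paper is arranged as follows.

In \emph{Section~\ref{sec:prelim}} we state the definitions.

In \emph{Section~\ref{sec:main}} we prove the main theorem
(Theorem~\ref{thm:main}) and illustrate the induction step by an
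example. No result of the papers above is used.

In \emph{Section~\ref{sec:clones}} we deduce, for completeness, the
description of the clones which are determined by $d$-translations.
\emph{Section~\ref{sec:conclusion}} contains two remarks on the scope
of the argument.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
  Throughout, $A$ is a nonempty set, finite or not, and $\Op(A)$ is the
  set of all operations $f:A^n\to A$ with $n\geq 1$. A \emph{relation}
  is a set $\rho\subseteq A^\alpha$ of functions $\alpha\to A$, and
  $\Ima\rho$ is the set of all values of these functions. We write
  $f\preserves\rho$ ($f$ \emph{preserves} $\rho$) if the function
  $f(g_0,\dots,g_{n-1})$, computed pointwise, lies in $\rho$ for all
  $g_0,\dots,g_{n-1}\in\rho$. A set of operations preserves $\rho$ if
  each of its members does. $\Pol Q$ is the clone of all operations
  preserving each relation in $Q$, and $F^{(d)}$ is the $d$-ary part of
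  a clone $F$.

  A function \emph{depends on} a variable $x$ if it takes different
  values at two tuples which differ only in $x$. A function of finitely
  many variables which depends on none of them is constant.
\end{notation}

\begin{definition}[{translations, \cite[2.1, 2.6, 2.7]{MP}}]
  Let $f:A^n\to A$, $K\subseteq A$ and $d\geq 0$. A
  \emph{$d$-translation of $f$ over $K$} is a $d$-ary operation
  obtained as follows: keep $t$ arguments of $f$ in their order
  ($0\leq t\leq\min\{d,n\}$), fix the others at elements of $K$, and
  add altogether $d-t$ fictitious variables at the beginning and at the
  end. These operations form the set $\trl_d^K(f)$, and
  $\trl_d(f):=\trl_d^A(f)$. For a relation $\rho$ put
  \begin{align*}
    \Xi_d(\rho)&:\iff \forall f\in\Op(A):\
      \bigl(f\preserves\rho\iff\trl_d(f)\preserves\rho\bigr),\\
    \wXi_d(\rho)&:\iff \forall f\in\Op(A):\
      \bigl(f\preserves\rho\iff\trl_d^{\Ima\rho}(f)\preserves\rho\bigr).
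  \end{align*}
  (For $d=0$, a nullary operation preserves $\rho$ if the constant
  function with the same value lies in $\rho$.)
\end{definition}

\begin{definition}[arities and faces]
  A \emph{rectangular arity} of \emph{dimension} $d$ is a product
  $\alpha=B_1^{d_1}\times\dots\times B_s^{d_s}$ with nonempty sets
  $B_j$, integers $d_j\geq 0$ and $d=d_1+\dots+d_s$. It is
  \emph{simple} if $s=1$ and \emph{compound} otherwise. Thus an element
  of $A^\alpha$ is a function of $d$ variables, which are grouped into
  $s$ \emph{blocks}.

  Let $\alpha^{+j}$ be the arity $\alpha$ with $d_j$ replaced by
  $d_j+1$. A \emph{face} of a function $h:\alpha^{+j}\to A$ is a
  function $\alpha\to A$ obtained from $h$ by fixing one variable of
  block $j$ at an element of $B_j$, the remaining variables keeping
  their order. For $\rho\subseteq A^\alpha$ let
  \[
    \ostar_j(\rho):=\{h:\alpha^{+j}\to A\mid
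      \text{every face of $h$ lies in $\rho$}\}.
  \]
\end{definition}

When we work in block $j$, we write $m:=d_j$ and \emph{display only the
variables of this block}. The variables of the other blocks remain free
and stay in their places.

\begin{definition}[generalized quasiorders]\label{def:gq}
  Let $\alpha$ be a rectangular arity of dimension $d$. A relation
  $\rho\subseteq A^\alpha$ is a \emph{$d$-dimensional weak generalized
  quasiorder} if the following hold in every block $j$.
  \begin{itemize}
  \item[(R)] \emph{Internal reflexivity.} For $g\in\rho$, the two
    functions which send $(x_0,\dots,x_m)$ to $g(x_1,\dots,x_m)$ and to
    $g(x_0,\dots,x_{m-1})$, respectively, lie in $\ostar_j(\rho)$.
  \item[(T)] \emph{Transitivity.} For $h\in\ostar_j(\rho)$ and
    $0\leq p<q\leq m$, the function
    \[
      (x_0,\dots,x_{m-1})\mapsto
      h(x_0,\dots,x_{q-1},x_p,x_q,\dots,x_{m-1})
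    \]
    lies in $\rho$.
  \end{itemize}
  If $\rho$ also contains all constant functions $\alpha\to A$, it is a
  \emph{$d$-dimensional generalized quasiorder}.
\end{definition}

\begin{remarknote}
  These are Definitions~5.3 and~6.3 of \cite{MP}, written out. There,
  faces are called elementary basic translations, and the undisplayed
  blocks are absorbed into the base set: one passes to a relation
  $\rho^{(\alpha_j)}$ of simple arity $\alpha_j=B_j^{d_j}$ over a power
  of $A$. Our $\ostar_j(\rho)$ is the uncurried form of
  $\ostar(\rho^{(\alpha_j)})$.
\end{remarknote}

\section{The properties $\Xi_d$ and $\wXi_d$ for generalized
  quasiorders}\label{sec:main}

By (R), a new last variable $y$ may be added to a block as a fictitious
variable. We first check that $y$ may also take over the role of an old
variable.

\begin{lemma}\label{lem:rename}
  Let $\rho$ be a weak generalized quasiorder, $g\in\rho$, and let
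  $x_p$ be a variable of block $j$. Then $\ostar_j(\rho)$ contains the
  function
  \[
    g^{[p]}(x_0,\dots,x_{m-1},y):=
    g(x_0,\dots,x_{p-1},y,x_{p+1},\dots,x_{m-1}).
  \]
\end{lemma}

\begin{proof}
  Apply (T), with the positions $0$ and $q$, to the first function
  in~(R). This shows that, together with any $g$, the relation $\rho$
  contains
  \[
    (x_0,\dots,x_{m-1})\mapsto g(x_1,\dots,x_{q-1},x_0,x_q,\dots,x_{m-1})
    \qquad(1\leq q\leq m).
  \]
  The cycles $(0\;1\;\cdots\;q{-}1)$ generate the symmetric group on
  $\{0,\dots,m-1\}$, so $\rho$ is closed under permuting the variables
  of block $j$ (a fact also contained in \cite[Lemma~5.8(iv)]{MP}). The
  same then holds for $\ostar_j(\rho)$, because each face of a permuted
  function is a face of the original function with its variables
  permuted. Finally, $g^{[p]}$ arises from the second function in (R)
  by exchanging $x_p$ with the last variable.
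\end{proof}

\begin{theorem}[{Moorhead and P\"oschel \cite[Theorem~6.9]{MP}}]
  \label{thm:main}
  Every $d$-dimensional weak generalized quasiorder
  $\rho\subseteq A^\alpha$, of simple or compound arity, satisfies
  $\wXi_d$. Every $d$-dimensional generalized quasiorder satisfies
  $\Xi_d$.
\end{theorem}

\begin{proof}
  A generalized quasiorder has image $A$, so the second statement
  follows from the first. Let $f:A^n\to A$ and $K:=\Ima\rho$. We prove
  $f\preserves\rho\iff\trl_d^K(f)\preserves\rho$.

  ``$\Longrightarrow$'': Fixing $y$ in Lemma~\ref{lem:rename} shows
  that a member of $\rho$ stays in $\rho$ if a constant is substituted
  for one of its variables (which thereby becomes fictitious). Doing
  this for all $d$ variables in turn, we see that $\rho$ contains every
  constant function with value in $K$. Applying an operation from
  $\trl_d^K(f)$ to members of $\rho$ amounts to applying $f$ to some of
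  them and to such constant functions. Hence the result lies in $\rho$.

  ``$\Longleftarrow$'': For functions $g_0,\dots,g_{n-1}$ of the same
  variables, call $(\{i,k\},x)$ a \emph{conflict} if $i\neq k$ and both
  $g_i$ and $g_k$ depend on the variable $x$. We show
  \[
    f(g_0,\dots,g_{n-1})\in\rho
    \qquad\text{for all }(g_0,\dots,g_{n-1})\in\rho^n
  \]
  by induction on the number of conflicts, counted over all $d$
  variables.

  \underline{Induction basis:} If there is no conflict, then for each
  of the $d$ variables at most one $g_i$ depends on it. So at most $d$
  of the $g_i$ are nonconstant, and the others are constant with values
  in $K$. Substituting these values into $f$ and appending fictitious
  variables gives some $f'\in\trl_d^K(f)$. Now $f(g_0,\dots,g_{n-1})$
  is $f'$ applied to the nonconstant $g_i$ (with $g_0$ in the
  fictitious places), and it lies in $\rho$ since $f'\preserves\rho$.

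  \underline{Induction step:} Let $(\{i,k\},x_p)$ be a conflict, with
  $x_p$ in block $j$. Append a variable $y$ to this block and put
  \[
    h_i:=g_i^{[p]},\qquad
    h_\ell(x_0,\dots,x_{m-1},y):=g_\ell(x_0,\dots,x_{m-1})
    \quad\text{for }\ell\neq i.
  \]
  These functions lie in $\ostar_j(\rho)$ by Lemma~\ref{lem:rename}
  and~(R). Only $h_i$ depends on $y$, so every conflict of
  $(h_0,\dots,h_{n-1})$ is a conflict of $(g_0,\dots,g_{n-1})$. The
  conflict $(\{i,k\},x_p)$ has disappeared, since $h_i$ does not depend
  on $x_p$.

  Let $h:=f(h_0,\dots,h_{n-1})$. Any face of $h$ has the form
  $f(h_0',\dots,h_{n-1}')$, where the $h_\ell'\in\rho$ arise from the
  $h_\ell$ by fixing the same variable at the same constant. The
  function $h_\ell'$ depends on one of the remaining variables only if
  $h_\ell$ does. Therefore $(h_0',\dots,h_{n-1}')$ has fewer conflicts
  than $(g_0,\dots,g_{n-1})$, and the face lies in $\rho$ by the
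  induction hypothesis. Thus $h\in\ostar_j(\rho)$, and (T) with $q=m$
  shows that $\rho$ contains the function
  \[
    (x_0,\dots,x_{m-1})\mapsto h(x_0,\dots,x_{m-1},x_p).
  \]
  This function is $f(g_0,\dots,g_{n-1})$.
\end{proof}

\begin{example}
  Let $\alpha=B^2$ and $n=3$, and suppose that each of
  $g_0,g_1,g_2\in\rho$ depends on both variables, so that there are six
  conflicts. Renaming $x_0$ in $g_0$ gives
  \[
    h(x_0,x_1,y)=f\bigl(g_0(y,x_1),\,g_1(x_0,x_1),\,g_2(x_0,x_1)\bigr).
  \]
  The faces of $h$ are, for $b\in B$,
  \begin{align*}
    &f\bigl(g_0(y,x_1),\,g_1(b,x_1),\,g_2(b,x_1)\bigr)
      &&\text{(at most three conflicts),}\\
    &f\bigl(g_0(y,b),\,g_1(x_0,b),\,g_2(x_0,b)\bigr)
      &&\text{(at most one conflict),}\\
    &f\bigl(g_0(b,x_1),\,g_1(x_0,x_1),\,g_2(x_0,x_1)\bigr)
      &&\text{(at most four conflicts).}
  \end{align*}
  In each line all three arguments of $f$ may still be nonconstant,
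  which is why we count conflicts rather than nonconstant arguments.
  The first face has its variables in the order $(x_1,y)$, so $g_0$
  occurs transposed. This is where Lemma~\ref{lem:rename} is needed.
\end{example}

\section{Clones determined by $d$-translations}\label{sec:clones}

Moorhead and P\"oschel also show that generalized quasiorders account
for every clone which is determined by $d$-translations
\cite[Propositions~7.2 and~7.5]{MP}. As in their paper, the relation to
consider is the $d$-ary part of the clone. Its axioms can be checked
directly.

\begin{corollary}
  For a clone $F$ on $A$ and $d\geq 1$, these conditions are
  equivalent:
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $f\in F\iff\trl_d(f)\subseteq F$, for all $f\in\Op(A)$.
  \item $M:=F^{(d)}$ is a generalized quasiorder of simple arity $A^d$,
    and $F=\Pol\{M\}$.
  \item $F=\Pol Q$ for a set $Q$ of $d$-dimensional generalized
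    quasiorders.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is
  Theorem~\ref{thm:main} applied to each member of $Q$.

  (i)$\Rightarrow$(ii): The constant $d$-ary operations are
  $d$-translations of a $(d+1)$-ary projection, so they lie in $M$. A
  $d$-translation of a $(d+1)$-ary operation $h$ fixes at least one
  argument, so the $d$-translations of $h$ are exactly those of its
  faces. By (i), therefore, $h\in F$ if and only if all faces of $h$
  lie in $F$; that is, $\ostar_1(M)=F^{(d+1)}$. Now (R) and (T) hold
  because $F$ is closed under adding fictitious variables and
  identifying variables.

  Every member of $M$ preserves $M$, as $F$ is a clone. Conversely, a
  $d$-ary operation which preserves $M$ lies in $M$, as one sees by
  applying it to the $d$ projections. Hence Theorem~\ref{thm:main} and
  (i) give
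  $f\preserves M\iff\trl_d(f)\subseteq M\iff f\in F$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

(I) \emph{Finiteness.} The induction needs only that there are at most
$d\binom{n}{2}$ conflicts. The cardinalities of $A$ and of
$B_1,\dots,B_s$ play no role, so Theorem~\ref{thm:main} also covers
infinitary relations of finite dimension.

(II) \emph{Maps between different relations.} In the induction step,
only (T) is required of the relation which is to contain
$f(g_0,\dots,g_{n-1})$, and the $g_\ell$ need not come from the same
relation. So the same step proves the following. Let
$\rho_\ell\subseteq A_\ell^\alpha$ ($0\leq\ell<n$) be weak generalized
quasiorders, let $\sigma\subseteq A^\alpha$ be transitive, and let
$f:A_0\times\dots\times A_{n-1}\to A$. If $f$ maps every conflict-free
tuple in $\rho_0\times\dots\times\rho_{n-1}$ into $\sigma$, then it
maps the whole product into $\sigma$.

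\end{document}
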